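\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{enumerate}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pe}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Res}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short derivation of the Landau equation\\ from a non-Markovian system}
\author{Claude}
\date{Autonomous unpublished manuscript}

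\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Vel\'azquez and Winter that the BBGKY hierarchy, truncated at second order, has solutions on a macroscopic time interval, and that these converge to a solution of the homogeneous Landau equation in the weak coupling limit. The proof rests on one energy estimate, in which the time dependence of the coefficients is handled by a monotonicity argument. The same proof shows that the initial datum need not be close to a Maxwellian, that small relative velocities need not be cut off, and that the error is $O(\sqrt\eps)$.
\end{abstract}

\tableofcontents

\section{Introduction}

The Landau equation is expected to govern the velocity distribution of a large system of weakly interacting particles. Bogolyubov's formal derivation \cite{Bog} has two steps. The first is to truncate the BBGKY hierarchy. For a spatially homogeneous system with pair potential $\phi$, this leaves two equations for the one-particle function $u$ and the pair correlation $g_2$:
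\begin{align*}
\partial_t u&=\nabla_v\cdot\iint\nabla\phi(x)\,g_2(t,x,v,v')\ud x\ud v',\\
\eps\,\partial_t g_2+(v-v')\cdot\nabla_x g_2&=\nabla\phi(x)\cdot(\nabla_v-\nabla_{v'})\big(u(t,v)u(t,v')\big).
\end{align*}
Here $\eps$ is the ratio of the microscopic to the macroscopic time scale. If $g_2$ vanishes initially, it can be eliminated, and one obtains an equation with memory for $u$, stated in \eqref{eq:eps} below. The second step is to show that the memory disappears as $\eps\to0$. This paper concerns only the second step.

Bobylev, Pulvirenti and Saffirio \cite{BPS} proved that the Landau equation is consistent with the particle dynamics at the initial time. Convergence for the truncated system on a macroscopic time interval is due to Vel\'azquez and Winter \cite{VW}. They work with an explicit potential, with initial data near a Maxwellian, and with a cutoff of small relative velocities. Winter \cite{W} removed the cutoff by a refinement of the same method, for data near a Maxwellian with twelve derivatives.

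Both papers start from a discovery of \cite{VW}: if the coefficients of the equation are frozen at the initial datum, then the equation is dissipative on average in time. Most of the work goes into unfreezing the coefficients. In Laplace variables their time dependence becomes a convolution in frequency. To treat it as a perturbation, one needs pointwise decay and smallness of the Laplace transform of the solution. These come from a bootstrap and a boundary layer analysis, which is where closeness to equilibrium enters, and the argument is closed by Schauder's theorem.

We replace this part of the proof by the following observation. Suppose that a convolution kernel $k$ is of positive type, that is, $\int_0^tX\cdot(k*X)\ud s\ge0$ for all $X$ and all $t$. If $g>0$ and $e^{bs}g(s)$ is nondecreasing, then also
\begin{equation}\label{eq:idea}
\int_0^te^{-bs}\,Y\cdot k*(gY)\ud s=\int_0^t\frac{e^{-bs}}{g}\,(gY)\cdot k*(gY)\ud s\ \ge\ 0,
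\end{equation}
because the nonincreasing weight $e^{-bs}/g$ is a superposition of indicator functions of intervals starting at $0$. With $\mu=e^{-|v|/2}$ and a small $\delta>0$, we split the coefficient $u$ as
\begin{equation}\label{eq:split}
u(t)=(u_0-\delta\mu)+\big(u(t)-u_0+\delta\mu\big).
\end{equation}
The first part is independent of time and still dissipative. For short times the second part is a function $g$ to which \eqref{eq:idea} applies, so its contribution has the good sign and can be discarded. All this requires is the bound $|\partial_tu|\le C\mu$, which can be read off from the equation.

From \cite{VW} we take the setting, the idea of averaged dissipation, the explicit symbol of the kernel and the use of mollified gradients. What we need of these is proved below, and no result of \cite{VW,W} is used. Kernels of positive type, and the comparison of a symbol with its real part, are classical tools for Volterra equations \cite{MW,Sta,GLS}. The principle behind \eqref{eq:idea} is the second mean value theorem; see \cite{GLS,Bar} for related criteria for kernels which are not of convolution type. Bounding solutions in a high norm and comparing them in a low norm is the usual scheme for symmetric hyperbolic systems \cite{Maj}. The new points are the splitting \eqref{eq:split} and the short treatment of the symbol in Lemma~\ref{lem:symbol}. As in \cite{VW,W}, the result is local in time and is proved for one particular potential.

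Section~\ref{sec:main} contains the statements and some elementary lemmas. The energy estimate is proved in Section~\ref{sec:linear}. In Section~\ref{sec:apriori} we apply it to the derivatives of a solution and to the difference of two approximate solutions. The main theorems follow in Section~\ref{sec:limit}.

\section{Main results, notation and auxiliary lemmas}\label{sec:main}

\subsection{Formulation of the main results}

\begin{notation}
As in \cite{VW}, let $\phi(x)=\sqrt{2/\pi}\,K_0(|x|)$, where $K_0$ is the modified Bessel function. Its unitary Fourier transform is $\hat\phi(k)=(1+|k|^2)^{-3/2}$. Fix $\eta\in C^\infty(\Reals;[0,1])$ with $\eta(s)=1$ for $s\ge1$. This covers the cutoff functions of \cite{VW} as well as $\eta\equiv1$. For $v,v'\in\Reals^3$ we write
\[
w=v-v',\qquad r=|w|,\qquad \theta=\frac{r}{1+r},\qquad P_w=\frac{w\otimes w}{r^2},\qquad P_w^\perp=I-P_w .
\]
A prime on a function means that it is evaluated at $v'$ instead of $v$.
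\end{notation}

The non-Markovian equation is
\begin{equation}\label{eq:eps}
\begin{aligned}
\partial_tu_\eps&=\frac1\eps\nabla\cdot\int_0^t\Big(K[u_\eps(s)]\big(\tfrac{t-s}\eps,v\big)\nabla u_\eps(s,v)-P[u_\eps(s)]\big(\tfrac{t-s}\eps,v\big)u_\eps(s,v)\Big)\ud s,\\
u_\eps(0)&=u_0,
\end{aligned}
\end{equation}
where $P[f]=\nabla\cdot K[f]$ and
\[
K[f](\tau,v)=\int G(\tau,w)f(v')\ud v',\qquad G(\tau,w)=\eta(r^2)\int\nabla\phi(x)\otimes\nabla\phi(x-\tau w)\ud x .
\]
The limit equation is the Landau equation
\begin{equation}\label{eq:landau}
\partial_tu=\nabla\cdot\big(\K[u]\nabla u-\Pe[u]u\big),\qquad u(0)=u_0,
\end{equation}
where $\Pe[f]=\nabla\cdot\K[f]$ and
\[
\K[f](v)=\int\frac{\pi^2}{4r}P_w^\perp\,\eta(r^2)f(v')\ud v'.
\]

\begin{remark}
The kernel $\frac{\pi^2}{4r}P_w^\perp$ equals $\pi\int k\otimes k\,|\hat\phi(k)|^2\delta(k\cdot w)\ud k$. In the statements of \cite{VW} the constant in front of this integral is printed as $\pi^2/4$. This is a slip of normalization: the limit kernel in their proof is $M_1(0,w)+M_2(0,w)$, in their notation, and this equals $\frac{\pi^2}{4r}P_w^\perp$.
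\end{remark}

\begin{definition}
Let $\lambda=e^{|v|}$, $\tilde\lambda=\lambda/(1+|v|)$ and $\mu=\lambda^{-1/2}$. For $\nu\in\{\lambda,\tilde\lambda\}$, the space $H^k_\nu$ is the completion of $C_c^\infty(\Reals^3)$ in the norm $(\sum_{|\alpha|\le k}\int\nu|D^\alpha f|^2\ud v)^{1/2}$. We write $\|\cdot\|_k$ for the norm of $H^k_\lambda$, and $L^2_\lambda=H^0_\lambda$. For $A\ge1$ let $V^k_{A,\nu}=L^2\big((0,\infty),e^{-At}\ud t;H^k_\nu\big)$.
\end{definition}

We assume throughout that, for an integer $n\ge4$ and some $R,c_0>0$,
\begin{equation}\label{eq:data}
\|u_0\|_n\le R,\qquad u_0\ge0\ \text{ on }\Reals^3,\qquad u_0(v)\ge c_0\ \text{ for }|v|\le4 .
\end{equation}
Constants depend only on $n,R,c_0,\eta$ unless indicated otherwise. In particular they do not depend on $\eps$.

\begin{theorem}\label{thm:exist}
There are $T\in(0,\frac12]$ and $L>0$ such that for every $\eps>0$ equation \eqref{eq:eps} has exactly one solution $u_\eps\in C^1([0,T];H^{n-2}_\lambda)$ with
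\begin{equation}\label{eq:bounds}
\|u_\eps(t)\|_n\le2R,\qquad\|\partial_tu_\eps(t)\|_{n-2}\le L\qquad\text{for }0\le t\le T.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:limit}
As $\eps\to0$, the functions $u_\eps$ converge in $C([0,T];H^{n-1}_\lambda)$ to a solution $u\in L^\infty(0,T;H^n_\lambda)\cap C^1([0,T];H^{n-3}_\lambda)$ of \eqref{eq:landau}, and
\[
\sup_{0\le t\le T}\|u_\eps(t)-u(t)\|_0\le C\sqrt\eps .
\]
\end{theorem}

These theorems contain the main results of \cite{VW} (Theorems~2.6 and~2.8 there), which we state as a corollary. For $\eta\equiv1$ they also contain the main theorem of \cite{W}.

\begin{corollary}\label{cor:VW}
Let $m$ be a Maxwellian of any positive mass and variance. Let $n\ge6$, and let $v_0\in H^n_\lambda$ with $0\le v_0\le Ce^{-|v|/2}$. There are $A\ge1$, $C(A)>0$ and $\delta_1,\eps_0\in(0,\frac12]$ such that the following holds for $\eps,\delta_2\in(0,\eps_0]$ and $u_0=m+\delta_2v_0$.
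\begin{enumerate}[(i)]
\item There is $u_\eps\in V^n_{A,\lambda}\cap C^1([0,\delta_1];H^{n-2}_\lambda)$ which solves \eqref{eq:eps} on $[0,\delta_1]$ and satisfies $\|u_\eps\|_{V^n_{A,\lambda}}+\|\partial_tu_\eps\|_{V^{n-2}_{A,\lambda}}\le C(A)$.
\item As $\eps\to0$ we have $u_\eps\to u$ in $V^{n-3}_{A,\tilde\lambda}$, $u_\eps\rightharpoonup u$ in $V^n_{A,\lambda}$ and $\partial_tu_\eps\rightharpoonup\partial_tu$ in $V^{n-2}_{A,\lambda}$. The limit $u\in V^n_{A,\lambda}\cap C^1([0,\delta_1];H^{n-4}_\lambda)$ solves \eqref{eq:landau} on $[0,\delta_1]$.
\end{enumerate}
\end{corollary}

\subsection{Auxiliary lemmas}

Fix an even mollifier $\varphi$ supported in the unit ball, and let $\varphi_\gamma=\gamma^{-3}\varphi(\cdot/\gamma)$. For $0<\gamma\le1$ let $S_\gamma$ be convolution with $\varphi_\gamma$, and let $S_0=I$.

\begin{lemma}\label{lem:standard}
For $0\le k\le n$, $\gamma\in[0,1]$ and $v\in\Reals^3$,
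\begin{gather}
|f(v)|\le C\|f\|_2\,\mu(v),\qquad\|f\|_{n-1}\le C\|f\|_0^{1/n}\|f\|_n^{1-1/n},\label{eq:sobolev}\\
\int\theta^{-2}\lambda(v')|f(v')|^2\ud v'\le C\|f\|_1^2,\label{eq:hardy}\\
\|S_\gamma f\|_k\le C\|f\|_k,\qquad\|S_\gamma f-f\|_k\le C\gamma\|f\|_{k+1},\label{eq:moll}\\
\|\nabla S_\gamma f-\lambda^{-1}\nabla S_\gamma(\lambda f)\|_0\le C\|f\|_0 .\label{eq:comm}
\end{gather}
For $\gamma>0$, the operator $S_\gamma$ is bounded from $L^2_\lambda$ to $H^n_\lambda$.
\end{lemma}

\begin{proof}
The norm $\|f\|_k$ is equivalent to the $H^k$ norm of $\exp(\frac12\sqrt{1+|v|^2})f$. So \eqref{eq:sobolev} is Sobolev embedding and interpolation. Since $\theta^{-2}\le2+2r^{-2}$, estimate \eqref{eq:hardy} follows from Hardy's inequality $\int r^{-2}|h(v')|^2\ud v'\le4\int|\nabla h|^2$ with $h=\lambda^{1/2}f$. Translations by $|y|\le1$ are uniformly bounded on $H^k_\lambda$, which gives \eqref{eq:moll} and the last assertion. The function in \eqref{eq:comm} is $-fv/|v|$ for $\gamma=0$. For $\gamma>0$ it is
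\[
\int\nabla\varphi_\gamma(y)\Big(1-\frac{\lambda(v-y)}{\lambda(v)}\Big)f(v-y)\ud y .
\]
The bracket is at most $2|y|$ in absolute value, and $\int|y||\nabla\varphi_\gamma|\ud y$ does not depend on $\gamma$.
\end{proof}

\begin{lemma}\label{lem:kernel}
The kernel $G$ is given by
\begin{equation}\label{eq:G}
G(\tau,w)=\frac{\pi^2}4\,\eta(r^2)\,e^{-\tau r}\,(I-\tau rP_w).
\end{equation}
Hence $|G|\le Ce^{-\tau r/2}$ and $|\nabla_wG|\le C(1+\tau)e^{-\tau r/2}$. For $w\ne0$ and $\omega\in\Reals$,
\begin{equation}\label{eq:M}
M(\omega,w):=\int_0^\infty e^{-i\omega\tau}G(\tau,w)\ud\tau=\frac{\pi^2}4\,\eta(r^2)\Big(\frac{P_w^\perp}{r+i\omega}+\frac{i\omega\,P_w}{(r+i\omega)^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
By Plancherel's theorem, $\int\nabla\phi(x)\otimes\nabla\phi(x-y)\ud x=-\nabla^2\Phi(y)$, where
\[
\Phi(y)=\int\frac{e^{ik\cdot y}}{(1+|k|^2)^3}\ud k=\frac{\pi^2}4(1+|y|)e^{-|y|}.
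\]
The last identity is obtained by differentiating $(a+|k|^2)^{-1}$ and its transform $2\pi^2e^{-\sqrt a|y|}/|y|$ twice with respect to $a$, at $a=1$. Thus $\nabla\Phi=-\frac{\pi^2}4ye^{-|y|}$, which gives \eqref{eq:G}. The other claims follow from \eqref{eq:G}.
\end{proof}

Let $Q_\tau(f,g)=\nabla\cdot\big(K[f](\tau)\nabla g-P[f](\tau)g\big)$. For time dependent $f,g$ set
\[
\Q_\eps(f,g)(t)=\int_0^{t/\eps}Q_\tau\big(f(t-\eps\tau),g(t-\eps\tau)\big)\ud\tau,\qquad
\Q_0(f,g)(t)=\int_0^\infty Q_\tau\big(f(t),g(t)\big)\ud\tau .
\]
Then \eqref{eq:eps} reads $\partial_tu=\Q_\eps(u,u)$. By \eqref{eq:M} with $\omega=0$, equation \eqref{eq:landau} reads $\partial_tu=\Q_0(u,u)$. For $\eps>0$ we also use the time convolution
\[
(G_\eps*X)(t,v,v')=\frac1\eps\int_0^tG\big(\tfrac{t-s}\eps,w\big)X(s,v,v')\ud s,
\]
and define $(\nabla\cdot G)_\eps*X$ in the same way. In this notation
\begin{equation}\label{eq:flux}
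\Q_\eps(f,g)=\nabla\cdot\int\Big(G_\eps*(f'\nabla g)-(\nabla\cdot G)_\eps*(f'g)\Big)\ud v' .
\end{equation}

\begin{lemma}\label{lem:bilinear}
For $0\le k\le n-2$,
\begin{equation}\label{eq:Qtau}
\|Q_\tau(f,g)\|_k\le C(1+\tau)^{-3/2}\|f\|_{k+2}\|g\|_{k+2}.
\end{equation}
Consequently, for all $\eps\ge0$,
\begin{equation}\label{eq:Qeps}
\|\Q_\eps(f,g)(t)\|_k\le C\sup_{s\le t}\|f(s)\|_{k+2}\ \sup_{s\le t}\|g(s)\|_{k+2}.
\end{equation}
If $\eps>0$ and $f,g\in L^\infty(0,T;H^{k+2}_\lambda)$, then $\Q_\eps(f,g)\in C([0,T];H^k_\lambda)$.
\end{lemma}

\begin{proof}
We have $D^\beta K[f]=K[D^\beta f]$, and by the Cauchy--Schwarz inequality
\[
|K[h](\tau,v)|\le C\|h\|_0\Big(\int e^{-\tau r}e^{-|v'|}\ud v'\Big)^{1/2}\le C(1+\tau)^{-3/2}\|h\|_0 .
\]
Leibniz's rule gives \eqref{eq:Qtau}, and hence \eqref{eq:Qeps}. Since $K[h](\tau,v)$ is bounded and continuous in $\tau$, dominated convergence shows that $\tau\mapsto Q_\tau(f,g)\in H^k_\lambda$ is continuous for fixed $f,g$. The last claim follows by dominated convergence in $\eps^{-1}\int_0^tQ_{(t-s)/\eps}(f(s),g(s))\ud s$.
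\end{proof}

\begin{definition}\label{def:X}
By \eqref{eq:moll} and \eqref{eq:Qeps} we can fix $L$ such that $\|S_\gamma\Q_\eps(u,S_\gamma u)(t)\|_{n-2}\le L$ for all $\eps\ge0$ and $\gamma\in[0,1]$, whenever $\sup_{s\le t}\|u(s)\|_n\le2R$. Let $\X_{t_1}$ be the set of all $u:[0,t_1]\to H^n_\lambda$ with
\[
u(0)=u_0,\qquad\|u(t)\|_n\le2R,\qquad\|u(t)-u(s)\|_{n-2}\le L|t-s| .
\]
\end{definition}

Since $n-2\ge2$, estimate \eqref{eq:sobolev} gives a constant $\ell>0$ such that
\begin{equation}\label{eq:lip}
|f(t,v)-f(s,v)|\le\ell\,|t-s|\,\mu(v)\qquad\text{for all }f\in\X_{t_1}.
\end{equation}
Functions in $\X_{t_1}$ are not required to be nonnegative.

\subsection{Strategy of the proofs of Theorems \ref{thm:exist} and \ref{thm:limit}}

\begin{enumerate}[(i)]
\item We prove an $L^2_\lambda$ estimate for the linear equation with a coefficient $f\in\X_{t_1}$ (Theorem~\ref{thm:linear}). It is uniform in $\eps$ and $\gamma$.
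\item The regularized problem
\begin{equation}\label{eq:reg}
\partial_tu=S_\gamma\Q_\eps(u,S_\gamma u),\qquad u(0)=u_0,
\end{equation}
is solved by Picard iteration. Applying (i) to $D^\alpha u$ shows that the solution lies in $\X_T$, with $T$ independent of $\eps$ and $\gamma$.
\item Applying (i) to a difference shows that two approximate solutions in $\X_T$ are close. The solutions therefore form a Cauchy family, first as $\gamma\to0$ and then as $\eps\to0$.
\end{enumerate}

\section{The linear equation}\label{sec:linear}

We begin with the symbol $M$. For $\xi,\zeta\in\Complex^3$ let $\langle\xi,\zeta\rangle=\sum_j\overline{\xi_j}\zeta_j$. With $\rho=1+|v|$, the dissipation will be measured by
\[
q(\omega,v,\xi)=\rho\,\frac{|v\times\xi|^2+(1+\omega^2)|\xi|^2}{(\rho^2+\omega^2)^2}.
\]
Since $\rho\ge1$, we have
\begin{equation}\label{eq:q}
\frac{|\xi|^2}{\rho(\rho^2+\omega^2)}\le q(\omega,v,\xi)\le|\xi|^2 .
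\end{equation}

\begin{lemma}\label{lem:symbol}
There are $c_1,C_1>0$ such that the following holds for all $\omega\in\Reals$, $v\in\Reals^3$, $\xi\in\Complex^3$. With $M=M(\omega,v-v')$, we have $\Re\langle\xi,M\xi\rangle\ge0$ and
\begin{align}
\int u_0(v')\Re\langle\xi,M\xi\rangle\ud v'&\ge c_1\,q(\omega,v,\xi),\label{eq:lower}\\
\int\mu(v')\Big(\Re\langle\xi,M\xi\rangle+|M^*\xi|^2+\theta^2|\nabla\cdot M|^2|\xi|^2\Big)\ud v'&\le C_1\,q(\omega,v,\xi).\label{eq:upper}
\end{align}
\end{lemma}

\begin{proof}
Set
\[
Z=\frac{|w\times\xi|^2+\omega^2|\xi|^2}{(r^2+\omega^2)^2},\qquad Z_0=\frac{|\xi|^2}{(1+r)^2(r^2+\omega^2)} .
\]
From \eqref{eq:M} and $|w\times\xi|=r|P_w^\perp\xi|$ we compute, with $h=\frac{\pi^2}4\eta(r^2)$,
\[
|M^*\xi|^2=h^2Z,\qquad\Re\langle\xi,M\xi\rangle=hr\,\frac{(r^2+\omega^2)|P_w^\perp\xi|^2+2\omega^2|P_w\xi|^2}{(r^2+\omega^2)^2}\in[hrZ,\,2hrZ].
\]
Differentiating \eqref{eq:M} in $w$ gives $|\nabla\cdot M|\le C/(r|r+i\omega|)$, so $\theta^2|\nabla\cdot M|^2|\xi|^2\le CZ_0$.

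To prove \eqref{eq:lower}, keep only the $v'$ in the unit ball centered at $p=-3v/|v|$ (for $v=0$ take any $p$ with $|p|=3$). On this ball $u_0\ge c_0$, $\rho\le r\le4\rho$ and $\eta(r^2)=1$. The mean value of $|w\times\xi|^2$ over the ball is
\[
|(v-p)\times\xi|^2+\tfrac25|\xi|^2\ \ge\ |v\times\xi|^2+\tfrac25|\xi|^2 .
\]
So the mean value of $rZ$ is at least $cq$, and \eqref{eq:lower} follows.

The bracket in \eqref{eq:upper} is at most $C((1+r)Z+Z_0)$. With $\rho'=1+|v'|$ we have $\rho/\rho'\le1+r\le\rho\rho'$, and therefore
\begin{equation}\label{eq:compare}
r^2+\omega^2\ge\theta^2\big((1+r)^2+\omega^2\big)\ge(\theta/\rho')^2(\rho^2+\omega^2).
\end{equation}
Together with \eqref{eq:q} this gives $Z_0\le\theta^{-2}(\rho')^4q$. If $r\le1$, then $(1+r)Z\le8Z_0$. If $r\ge1$, then $\theta\ge\frac12$, and \eqref{eq:compare} and $|w\times\xi|\le|v\times\xi|+|v'||\xi|$ give $(1+r)Z\le32(\rho')^7q$. So the bracket is at most $C\theta^{-2}(\rho')^7q$ in all cases. Finally $\int\mu(v')(\rho')^7\theta^{-2}\ud v'$ is bounded uniformly in $v$, because $r^{-2}$ is locally integrable.
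\end{proof}

For $a\in L^1(0,t_1)$ we write $a\succeq0$ if $\int_0^ta\ud s\ge0$ for all $t\in[0,t_1]$.

\begin{lemma}\label{lem:abel}
If $a\succeq0$ and $\psi\ge0$ is Lipschitz and nonincreasing, then $\psi a\succeq0$.
\end{lemma}

\begin{proof}
With $I(t)=\int_0^ta\ud s\ge0$ we have $\int_0^t\psi a\ud s=\psi(t)I(t)-\int_0^t(\partial_s\psi)I\ud s\ge0$.
\end{proof}

We now fix the constants
\[
\delta=\frac{c_1}{2C_1},\qquad b=\frac{2\ell}\delta,\qquad T_0=\min\Big\{\frac1b,\frac12\Big\}.
\]
For a vector field $F(v,v')$ and a scalar function $H(v,v')$ we set
\[
N(F,H)=\iint\lambda\lambda'\big(|F|^2+\theta^{-2}|H|^2\big)\ud v\ud v' .
\]

\begin{theorem}\label{thm:linear}
Let $\eps>0$, $\gamma\in[0,1]$, $t_1\le T_0$ and $f\in\X_{t_1}$. Let $U:[0,t_1]\to L^2_\lambda$ be Lipschitz, and bounded in $H^1_\lambda$ if $\gamma=0$. Assume that
\begin{equation}\label{eq:linear}
\partial_tU=S_\gamma\nabla\cdot J+E,\qquad J=\int\Big(G_\eps*(f'\nabla S_\gamma U+F)-(\nabla\cdot G)_\eps*H\Big)\ud v',
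\end{equation}
where $\|E\|_0$ and $N(F,H)$ are bounded in time. Then for $t\le t_1$,
\begin{equation}\label{eq:energy}
\|U(t)\|_0^2\le e\,\|U(0)\|_0^2+C\int_0^t\Big(\|U\|_0^2+N(F,H)+\|U\|_0\|E\|_0\Big)\ud s ,
\end{equation}
with $C$ independent of $\eps$ and $\gamma$.
\end{theorem}

\begin{proof}
For fixed $\eps$ the kernels in \eqref{eq:linear} are bounded on $[0,t_1]$. Hence $J$ is bounded in $L^2_\lambda$, and the integrals over $s,v,v'$ below converge absolutely.

\emph{Step 1: the energy identity.} Let $Y=\lambda^{-1}\nabla S_\gamma(\lambda U)$. By \eqref{eq:comm}, $\nabla S_\gamma U=Y+W$ with $\|W\|_0\le C\|U\|_0$. Put $\tilde F=F+f'W$ and $\tilde N=N(\tilde F,H)$. Since $\|f\|_0\le2R$, we have $\tilde N\le2N(F,H)+C\|U\|_0^2$. Split $f=f_0+g$, where
\[
f_0=u_0-\delta\mu,\qquad g=f-u_0+\delta\mu .
\]
Testing \eqref{eq:linear} with $\lambda U$ gives
\begin{equation}\label{eq:identity}
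\frac12\frac{\mathrm d}{\mathrm dt}\|U\|_0^2=-\int\lambda\,Y\cdot J\ud v+\int\lambda\,UE\ud v=-a_1-a_2+\int\lambda\,UE\ud v,
\end{equation}
where
\begin{align*}
a_1&=\iint\lambda\,Y\cdot G_\eps*(g'Y)\ud v\ud v',\\
a_2&=\iint\lambda\,Y\cdot\Big(f_0'\,G_\eps*Y+G_\eps*\tilde F-(\nabla\cdot G)_\eps*H\Big)\ud v\ud v' .
\end{align*}
For fixed $t\le t_1$, a hat will denote the unitary Fourier transform in time of a function restricted to $[0,t]$ and extended by zero. For real $X_1,X_2\in L^2(0,t)$ and $w\ne0$, Plancherel's theorem gives
\begin{equation}\label{eq:plancherel}
\int_0^tX_1\cdot(G_\eps*X_2)\ud s=\Re\int_\Reals\langle\hat X_1,M(\eps\omega,w)\hat X_2\rangle\ud\omega ,
\end{equation}
and likewise with $\nabla\cdot G$ and $\nabla\cdot M$ in place of $G$ and $M$.

\emph{Step 2: the time dependent part.} We claim that $e^{-bs}a_1\succeq0$. By \eqref{eq:lip} and $t_1\le1/b$,
\[
\tfrac12\delta\mu\le g\le\tfrac32\delta\mu,\qquad\partial_sg\ge-\ell\mu\ge-bg .
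\]
Fix $v\ne v'$. Then $\psi(s)=e^{-bs}/g(s,v')$ is positive, Lipschitz and nonincreasing. Let $X(s)=g(s,v')Y(s,v)$. By \eqref{eq:plancherel} and $\Re\langle\xi,M\xi\rangle\ge0$ we have $X\cdot(G_\eps*X)\succeq0$. Lemma~\ref{lem:abel} now gives
\[
e^{-bs}\,Y\cdot G_\eps*(g'Y)=\psi\,X\cdot(G_\eps*X)\succeq0 .
\]
Multiplying by $\lambda$ and integrating over $v$ and $v'$ proves the claim.

\emph{Step 3: the frozen part and the sources.} We claim that $e^{-bs}(a_2+C\tilde N)\succeq0$. Fix $t\le t_1$ and let
\[
\D=\iint\lambda(v)\,q\big(\eps\omega,v,\hat Y(\omega,v)\big)\ud\omega\ud v,
\]
which is finite by \eqref{eq:q}. Since $f_0$ does not depend on time, \eqref{eq:plancherel} and Lemma~\ref{lem:symbol} show that the first term of $a_2$ contributes at least $(c_1-\delta C_1)\D=\frac12c_1\D$ to $\int_0^ta_2\ud s$. The other two terms contribute, in absolute value, at most
\begin{align*}
&\iiint\lambda\Big(|M^*\hat Y|\,|\hat{\tilde F}|+|\nabla\cdot M|\,|\hat Y|\,|\hat H|\Big)\ud\omega\ud v\ud v'\\
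&\qquad\le\Big(\iiint\frac\lambda{\lambda'}\big(|M^*\hat Y|^2+\theta^2|\nabla\cdot M|^2|\hat Y|^2\big)\ud\omega\ud v\ud v'\Big)^{1/2}\Big(\int_0^t\tilde N\ud s\Big)^{1/2}\\
&\qquad\le(C_1\D)^{1/2}\Big(\int_0^t\tilde N\ud s\Big)^{1/2}.
\end{align*}
Here $M=M(\eps\omega,w)$, and the last step uses $1/\lambda'\le\mu'$ and \eqref{eq:upper}. By Young's inequality, $\int_0^ta_2\ud s\ge-\frac{C_1}{2c_1}\int_0^t\tilde N\ud s$. As $t$ was arbitrary, $a_2+C\tilde N\succeq0$, and Lemma~\ref{lem:abel} with $\psi=e^{-bs}$ proves the claim.

Finally, multiply \eqref{eq:identity} by $2e^{-bs}$ and integrate. Steps 2 and 3 yield
\[
e^{-bt}\|U(t)\|_0^2\le\|U(0)\|_0^2+C\int_0^t\big(\tilde N+\|U\|_0\|E\|_0\big)\ud s .
\]
Since $bt\le1$, this implies \eqref{eq:energy}.
\end{proof}

\section{A priori estimates for the nonlinear problem}\label{sec:apriori}

\begin{lemma}[Uniform bound]\label{lem:apriori}
There is $T\in(0,T_0]$ such that for all $\eps>0$ and $\gamma\in(0,1]$, the problem \eqref{eq:reg} has a solution $u_{\eps,\gamma}\in\X_T$.
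\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:standard} and~\ref{lem:bilinear}, the map $(f,g)\mapsto S_\gamma\Q_\eps(f,S_\gamma g)$ is bilinear and bounded on $C([0,t];H^n_\lambda)$, with a norm depending on $\gamma$ but not on $t$. Its value at a given time depends only on the past. So Picard iteration gives a $C^1$ solution $u$ with values in $H^n_\lambda$, which can be continued as long as $\|u\|_n$ stays bounded.

Suppose that $\|u\|_n\le2R$ on $[0,t_1]$ for some $t_1\le T_0$. Then $u\in\X_{t_1}$ by the choice of $L$. Let $|\alpha|\le n$. By \eqref{eq:flux} and Leibniz's rule, $U=D^\alpha u$ solves \eqref{eq:linear} with $f=u$, $E=0$ and
\[
F=\sum_{0\ne\beta\le\alpha}\binom\alpha\beta(D^\beta u)'\,\nabla D^{\alpha-\beta}S_\gamma u,\qquad
H=\sum_{\beta\le\alpha}\binom\alpha\beta(D^\beta u)'\,D^{\alpha-\beta}S_\gamma u .
\]
Each term is a function of $v'$ times a function of $v$, and each factor carries at most $n$ derivatives. In each term of $H$, one of the factors carries at most $n-1$ derivatives, and we apply \eqref{eq:hardy} to that factor. This gives $N(F,H)\le C\|u\|_n^4$. Summing \eqref{eq:energy} over $\alpha$, we obtain
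\[
\|u(t)\|_n^2\le eR^2+C_2t\qquad\text{for }t\le t_1,
\]
with $C_2$ independent of $\eps$ and $\gamma$. Choose $T\le T_0$ such that $eR^2+C_2T\le3R^2$. Then $\|u\|_n$ cannot reach the value $2R$ in $[0,T]$. Hence $u$ exists on $[0,T]$ and belongs to $\X_T$.
\end{proof}

For $u\in\X_T$ and $\eps\ge0$, we define the residual $\Res_\eps[u]=\partial_tu-\Q_\eps(u,u)$.

\begin{lemma}[Stability]\label{lem:stability}
For $\eps>0$ and $u_1,u_2\in\X_T$,
\[
\sup_{t\le T}\|u_1(t)-u_2(t)\|_0\le C\int_0^T\|\Res_\eps[u_1]-\Res_\eps[u_2]\|_0\ud t .
\]
\end{lemma}

\begin{proof}
Let $U=u_1-u_2$ and $E=\Res_\eps[u_1]-\Res_\eps[u_2]$. Then $U(0)=0$ and
\[
\partial_tU=\Q_\eps(u_1,U)+\Q_\eps(U,u_2)+E .
\]
This is \eqref{eq:linear} with $\gamma=0$, $f=u_1$, $F=U'\nabla u_2$ and $H=u_1'U+U'u_2$. Applying \eqref{eq:hardy} to $u_1$ and to $u_2$ gives $N(F,H)\le C\|U\|_0^2$. By \eqref{eq:energy} and Gronwall's lemma,
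\[
\sup_{t\le T}\|U\|_0^2\le C\sup_{t\le T}\|U\|_0\int_0^T\|E\|_0\ud t .\qedhere
\]
\end{proof}

\section{Existence of solutions and Markovian limit}\label{sec:limit}

Both limits, $\gamma\to0$ and $\eps\to0$, are taken by means of the following lemma.

\begin{lemma}\label{lem:closed}
Let $\eps\ge0$. Let $(u_j)\subset\X_T$ be a Cauchy sequence in $C([0,T];L^2_\lambda)$ such that $\Res_\eps[u_j]\to0$ in $L^1(0,T;L^2_\lambda)$. Then $u_j$ converges in $C([0,T];H^{n-1}_\lambda)$ to some $u\in\X_T$ with $\partial_tu=\Q_\eps(u,u)$.
\end{lemma}

\begin{proof}
The limit $u$ lies in $\X_T$ by weak lower semicontinuity of the norms. The convergence in $C([0,T];H^{n-1}_\lambda)$ follows from \eqref{eq:sobolev}. By \eqref{eq:Qeps} with $k=0$, we can pass to the limit in $u_j(t)=u_0+\int_0^t(\Q_\eps(u_j,u_j)+\Res_\eps[u_j])\ud s$.
\end{proof}

\subsection{Existence of a solution to the non-Markovian equation}

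\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Fix $\eps>0$. The function $u=u_{\eps,\gamma}$ of Lemma~\ref{lem:apriori} has the residual
\[
\Res_\eps[u]=(S_\gamma-I)\Q_\eps(u,S_\gamma u)+\Q_\eps\big(u,(S_\gamma-I)u\big).
\]
By \eqref{eq:moll} and \eqref{eq:Qeps}, $\|\Res_\eps[u]\|_0\le C\gamma$. So Lemma~\ref{lem:stability} shows that $u_{\eps,\gamma}$ is Cauchy in $C([0,T];L^2_\lambda)$ as $\gamma\to0$. By Lemma~\ref{lem:closed}, the limit $u_\eps\in\X_T$ solves \eqref{eq:eps}. By Lemma~\ref{lem:bilinear}, $\partial_tu_\eps=\Q_\eps(u_\eps,u_\eps)$ is continuous with values in $H^{n-2}_\lambda$, and \eqref{eq:bounds} holds because $u_\eps\in\X_T$. Any solution satisfying \eqref{eq:bounds} belongs to $\X_T$, so uniqueness follows from Lemma~\ref{lem:stability}.
\end{proof}

\subsection{The Markovian limit}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Every $f\in\X_T$ is bounded and Lipschitz in time with values in $H^2_\lambda$. Hence \eqref{eq:Qtau} with $k=0$ gives
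\[
\|(\Q_\eps-\Q_0)(f,f)(t)\|_0\le C\int_0^{t/\eps}\eps\tau\,\tau^{-3/2}\ud\tau+C\int_{t/\eps}^\infty\tau^{-3/2}\ud\tau\le C\sqrt\eps\,\big(t^{1/2}+t^{-1/2}\big),
\]
and therefore
\begin{equation}\label{eq:consistency}
\int_0^T\|(\Q_\eps-\Q_0)(f,f)\|_0\ud t\le C\sqrt\eps .
\end{equation}
For $0<\tilde\eps\le\eps$ we have $\Res_\eps[u_\eps]=0$ and $\Res_\eps[u_{\tilde\eps}]=(\Q_{\tilde\eps}-\Q_\eps)(u_{\tilde\eps},u_{\tilde\eps})$. So Lemma~\ref{lem:stability} and \eqref{eq:consistency} yield
\begin{equation}\label{eq:cauchy}
\sup_{t\le T}\|u_\eps(t)-u_{\tilde\eps}(t)\|_0\le C\sqrt\eps .
\end{equation}
Moreover $\Res_0[u_\eps]=(\Q_\eps-\Q_0)(u_\eps,u_\eps)$ tends to zero in $L^1(0,T;L^2_\lambda)$, again by \eqref{eq:consistency}. By Lemma~\ref{lem:closed}, $u_\eps$ converges in $C([0,T];H^{n-1}_\lambda)$ to a solution $u\in\X_T$ of \eqref{eq:landau}. Since $u$ is continuous with values in $H^{n-1}_\lambda$, estimate \eqref{eq:Qtau} shows that $\partial_tu=\Q_0(u,u)$ is continuous with values in $H^{n-3}_\lambda$. The rate follows by letting $\tilde\eps\to0$ in \eqref{eq:cauchy}.
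\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:VW}]
For all $\delta_2\in(0,\frac12]$, the datum $u_0=m+\delta_2v_0$ satisfies \eqref{eq:data} with $R=\|m\|_n+\|v_0\|_n$ and $c_0=\min_{|v|\le4}m$. Take $\delta_1=T$, $\eps_0=\frac12$ and any $A\ge1$. Extend $u_\eps$ and $u$ to $t\ge T$ by their values at time $T$. Then (i) follows from \eqref{eq:bounds}, with $C(A)=(2R+L)A^{-1/2}$. By Theorem~\ref{thm:limit}, $u_\eps\to u$ in $V^{n-1}_{A,\lambda}$, which embeds continuously in $V^{n-3}_{A,\tilde\lambda}$, and $u$ has the stated regularity. The two weak convergences follow from this and the bound in (i).
\end{proof}

\end{document}
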